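\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\su}{\subseteq}
\newcommand{\s}{\setminus}
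\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title[The spectra of operators]{The spectra of operators on duals of power series spaces of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which subsets of the plane are spectra of continuous linear operators on a power series space of infinite type or, equivalently, on its strong dual $E_\al$. A complete description is obtained for a class which includes the tempered distributions and the entire functions of two or more variables. For entire functions of one variable, and for holomorphic germs, the spectra with non-polar complement are characterized through the fine topology. There is a sharp threshold near $\al_n=n\log\log n$. Below it every non-empty $G_\delta$ set is a spectrum. Above it every operator has a spectrum of Hausdorff dimension zero or a polar resolvent set.
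\end{abstract}

\maketitle

\section{Introduction and Notation.}

A positive, strictly increasing sequence $\al=(\al_n)$ tending to infinity generates the Fr\'echet--Montel space
\[
X=\Lambda^1_\infty(\al):=\Big\{x\in\C^\N:\ \|x\|_k:=\sum_n|x_n|e^{k\al_n}<\infty\text{ for }k=0,1,\dots\Big\},
\]
whose strong dual is denoted by $E_\al$. For $\al_n=\log(n+1)$ the space $X=s$ is isomorphic to the Schwartz space, and $E_\al$ to the tempered distributions. For $\al_n=n^{1/d}$ it is isomorphic to the space $H(\C^d)$ of entire functions. For $\al_n=n$ the dual $E_\al$ is the space $H_0$ of holomorphic germs at $0$; see \cite{MV}.

For $T\in\cL(X)$ the \textit{resolvent set} $\rho(T)$ consists of those $\la\in\C$ for which $R(\la)=R(\la,T):=(\la-T)^{-1}$ exists in $\cL(X)$. Its complement is the \textit{spectrum} $\si(T)$, and $\si_{pt}(T)$ is the set of eigenvalues. By reflexivity, transposition maps $\cL(X)$ onto $\cL(E_\al)$ and preserves spectra. Hence
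\[
\fS(\al):=\{\si(T):T\in\cL(E_\al)\}=\{\si(T):T\in\cL(X)\},
\]
and we may work in $X$.

Albanese, Bonet and Ricker \cite{ABR} computed the spectrum of the Ces\`aro operator on $E_\al$. It is $\{\frac1n:n\in\N\}$ if $\log n=O(\al_n)$. Otherwise it is either an open disc together with two boundary points or a closed disc, according as $\log\log n=O(\al_n)$ holds or not. So a spectrum need not be closed, and it can detect the growth of $\al$. Further unusual spectra of particular operators on spaces of this kind appear in \cite{ABR2}, \cite{ABCC}, \cite{Bo}, \cite{Jo}, \cite{Ki}. These results raise the general question which we take up here: \textit{which sets belong to $\fS(\al)$, and how does the answer depend on $\al$?}

For Banach spaces, the possible point, continuous and residual spectra were described by Nikol'skaya \cite{Ni} and by Smolyanov and Shkarin \cite{SS}. For separable Fr\'echet spaces, S{\l}odkowski \cite{Sl} showed that every spectrum is a $G_{\delta\sigma}$ set. We know of no earlier description of the spectra in any one of the spaces $E_\al$. It turns out that the $G_{\delta\sigma}$ condition is never sufficient there, and that the missing conditions come from potential theory.

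To state the results we need some definitions. The sequence $\al$ is \textit{stable} if $\sup_n\al_{2n}/\al_n<\infty$, as in all the above examples. Put $N(t):=\#\{n:\al_n\le t\}$. Polar sets (sets of zero logarithmic capacity) and thinness are understood as in \cite{Ra}. The set of points at which an open set $U$ is non-thin is its \textit{fine closure} $\ov U^f$; it lies between $U$ and $\ov U$. Let $\cR$ be the class of all $S\su\C$ such that
\begin{equation}\label{11}
\C\s S=\Big\{\la\in\C:\ \lim_{m\to\infty}\ \sup_{j\in\N}|r_{mj}(\la)|^{c_{mj}}=0\Big\}
\end{equation}
for some rational functions $r_{mj}$ and numbers $c_{mj}>0$, where $|r|=\infty$ at a pole of $r$. Such sets are $G_{\delta\sigma}$, as the supremum is lower semicontinuous. Let $\cF$ be the class of all $G_{\delta\sigma}$ sets $S$ for which there are open sets $U_1\supseteq U_2\supseteq\cdots$ with
\begin{equation}\label{12}
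\bigcap_mU_m\ \su\ S\ \su\ \bigcap_m\ov{U_m}^f .
\end{equation}

Section 2 shows that always $\fS(\al)\su\cR$, and that
\[
\fS(\al)=\cR\quad\text{whenever $\al$ is stable and }\sup_n\frac n{\al_n}=\infty
\]
(Theorem \ref{t25}). This answers the question for the tempered distributions and for $H(\C^d)$, $d\ge2$. In particular, a spectrum in any $E_\al$ is also a spectrum in each of these spaces.

Section 3 gives a geometric answer for $H(\C)$ and $H_0$. There, \textit{a set with non-polar complement is a spectrum if and only if it belongs to $\cF$} (Theorem \ref{t34}). The same criterion applies to sets of zero area in the spaces of Theorem \ref{t25}. For instance, $\Q$ is a spectrum in all these spaces, whereas $\Q+i\Q$ is a spectrum in no $E_\al$. We also find that an operator on $H(\C)$ or $H_0$ cannot have both a non-polar set of eigenvalues and a non-polar resolvent set.

Section 4 establishes, for arbitrary $\al$, the equivalence of the following assertions (Theorem \ref{t42}).
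\begin{enumerate}
\item[(i)] $\sum_j\exp(-M2^j/N(2^j))<\infty$ \textit{for some} $M>0$.
\item[(ii)] \textit{Every operator on $E_\al$ has a spectrum of Hausdorff dimension zero or a polar resolvent set.}
\item[(iii)] \textit{Some non-empty $G_\delta$ set is not a spectrum in $E_\al$.}
\end{enumerate}
Condition (i) holds if $n\log\log n=O(\al_n)$ and fails if $\al_n=o(n\log\log n)$. The compact spectra are determined for every stable $\al$. We do not obtain all of $\fS(\al)$ in the remaining cases; for $\al_n=n$ only the sets with polar complement are left undecided.

Two classical ideas lie behind the necessary conditions. One is Gonchar's principle that very fast rational approximation propagates outside small sets \cite{Go}. The other is that uniform limits of rational functions obey a maximum principle in the fine interior of a compact set, which belongs to Fuglede's theory \cite{Fu}. The potential theory that we use is collected in an Appendix (Section 5).

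Let $X_k$ be the completion of $(X,\|\cdot\|_k)$, and put $\|V\|_{l,k}:=\sup\{\|Vx\|_k:\|x\|_l\le1\}$. So $V\in\cL(X)$ if and only if for each $k$ some $\|V\|_{l,k}$ is finite. For $j\ge1$ let $P_j$ be the projection onto the span of the unit vectors $e_n$ with $\al_n\le2^j$, and let $N_j:=N(2^j)$ be its rank. We will constantly use
\[
\|P_jx\|_{k+l}\le e^{l2^j}\|x\|_k,\qquad \|(I-P_j)x\|_k\le e^{-l2^j}\|x\|_{k+l}.
\]
The same norms define a space $\Lambda(\beta)$ for any countable family $\beta$ of non-negative exponents whose counting function $t\mapsto\#\{i:\beta_i\le t\}$ is finite. For compact $K\su\C$, $\Rat(K)$ is the uniform closure on $K$ of the rational functions with poles off $K$.

\section{The spectra in the case of slow growth}

We begin with a regularity property of the resolvent, valid for every $\al$.

\begin{lemma}\label{l21}
Let $T\in\cL(X)$ and choose $b$ with $\|T\|_{b,0}<\infty$. There are bounded sets $\rho_1\su\rho_2\su\cdots$ with union $\rho(T)$ such that $R$ extends from $\rho_m$ to a continuous function $\wt R\colon K_m:=\ov{\rho_m}\to\cL(X_m,X_b)$ with the following properties, for $\la\in K_m$, $y\in X$ and $\vp\in X_b'$.
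\begin{itemize}
\item[\rm(i)] $\|\wt R(\la)\|_{m,b}\le m$.
\item[\rm(ii)] $\wt R(\la)(\la-T)y=y$, and $(\la-T)\wt R(\la)y=y$ in $X_0$.
\item[\rm(iii)] The function $\vp(\wt R(\cdot)y)$ belongs to $\Rat(K_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_m$ consist of the $\la\in\rho(T)$ with $|\la|\le m$ for which there are integers $b=k_0\le k_1\le k_2\le k_3\le m$ with $\|R(\la)\|_{k_i,k_{i-1}}\le m$ for $i=1,2,3$. These sets increase to $\rho(T)$.

We claim that $\|R(\la_1)\cdots R(\la_\nu)\|_{m,b}\le m^\nu$ for $\nu\le3$ and $\la_i\in\rho_m$. The factors commute. So we may arrange that $\la_1$ has the smallest $k_1$ and that, among the other points, $\la_2$ has the smallest $k_2$. Estimating the factors from left to right proves the claim.

By the resolvent identity, $R$ and $R^2$ are therefore Lipschitz on $\rho_m$ for $\|\cdot\|_{m,b}$, and
\[
\|R(\mu)-R(\la)+(\mu-\la)R(\la)^2\|_{m,b}\le m^3|\mu-\la|^2,\qquad\la,\mu\in\rho_m .
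\]
Extend $R$ and $R^2$ to $K_m$ by continuity; (i) and (ii) follow. By Whitney's extension theorem, the function in (iii) is the restriction of some $f\in C^1(\C)$ with $\bar\partial f=0$ on $K_m$. Every such function belongs to $\Rat(K_m)$, \cite[Ch.~II, \S1]{Ga}.
\end{proof}

\begin{prop}\label{p22}
For every $\al$ we have $\fS(\al)\su\cR$.
\end{prop}

\begin{proof}
Let $T\in\cL(X)$. By Lemma \ref{l21}(iii) there are finite matrices $R_j(\la)=P_jR_j(\la)P_j$ of rational functions with
\[
\|R_j(\la)-P_jR(\la)P_j\|_{0,0}\le e^{-j2^j},\qquad\la\in\rho_j .
\]
Put $P_0:=0$. Let $w_m(\la)$ be the supremum, over $j\ge m$ and $0\le i\le j$, of
\begin{gather}
\big(e^{-m}\|(I-P_i)R_j(\la)\|_{m,0}\big)^{2^{-i}},\label{21}\\
j\|R_j(\la)(\la-T)-I\|_{m,0},\qquad j\|(\la-T)R_j(\la)-I\|_{m,0}.\label{22}
\end{gather}
Each norm is computed by testing on the unit vectors and on countably many functionals, among them the coordinate functionals. So $w_m$ is a countable supremum of functions $|r|^c$ with $r$ rational, and it is infinite at the poles of $R_j$ for $j\ge m$. We show that $\la\in\rho(T)$ if and only if $w_m(\la)\to0$.

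Let $\la\in\rho(T)$ and $k\in\N$. For large $m$ and $j\ge m$,
\[
\|(I-P_i)R_j(\la)\|_{m,0}\le e^{-k2^i}\big(1+e^k\|R(\la)\|_{m,k}\big)\le e^{m-k2^i},
\]
so \eqref{21} is at most $e^{-k}$. Moreover, for each $k$ there is $l$ with $\|R_j(\la)-R(\la)\|_{l,k}=O(e^{-2^j})$. Hence the terms \eqref{22} are $O(je^{-2^j})$, uniformly for large $m$. Thus $w_m(\la)\to0$.

Conversely, let $w_m(\la)\to0$. Given $k$, choose $m$ with $w_m(\la)\le e^{-2k-1}$. For $j\ge m$ and $x\in X$,
\[
\|R_j(\la)x\|_k\le\sum_{i\ge0}e^{k2^{i+1}}\|(P_{i+1}-P_i)R_j(\la)x\|_0\le e^m\sum_{i\ge0}e^{-2^i}\|x\|_m .
\]
So a tail of the sequence $(R_j(\la))_j$ is equicontinuous. By \eqref{22}, both $R_j(\la)(\la-T)x$ and $(\la-T)R_j(\la)x$ tend to $x$ for $\|\cdot\|_0$. Being bounded in the Montel space $X$, they converge in $X$. It follows that $\la-T$ is an isomorphism onto its range and that this range is dense. So $\la\in\rho(T)$.
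\end{proof}

For stable $\al$, fix an integer $D\ge2$ with $\al_{2n}\le D\al_n$ for all $n$. Then $N(Dt)\ge2N(t)$. For $\tau>0$ put $\gamma_\nu:=\tau\al_{|\nu|}$, $\nu\in\Z$, with $\al_0:=0$. Let $Y_\tau:=\Lambda(\gamma)$, with unit vectors $f_\nu$, and define $Wf_\nu:=e^{-\gamma_\nu}f_{\nu+1}$.

\begin{lemma}\label{l23}
Let $\al$ be stable.
\begin{itemize}
\item[\rm(i)] For every $k$, all $\|W^q\|_{Dk,k}$ are finite and $\|W^q\|_{Dk,k}^{1/q}\to0$ as $q\to\infty$. Moreover, $\si(W)=\emptyset$.
\item[\rm(ii)] If the counting function of $\beta$ is at most $CN(t)$ for all $t$, then the spectrum of each operator on $\Lambda(\beta)$ belongs to $\fS(\al)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\gamma_{\nu\pm q}\le D(\gamma_\nu+\gamma_q)$. Among $q$ consecutive integers $i$, at least $(q-1)/2$ satisfy $|i|\ge q/4$, and for these $\gamma_i\ge\gamma_q/D^2$. Hence
\[
\|W^q\|_{Dk,k}\le\exp\Big(\Big(Dk-\frac{q-1}{2D^2}\Big)\gamma_q\Big).
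\]
This gives the first assertion, and the Neumann series inverts $\la-W$ for $\la\ne0$. The inverse $f_{\nu+1}\mapsto e^{\gamma_\nu}f_\nu$ of $W$ is continuous because $\gamma_\nu\le D(\gamma_{\nu+1}+\gamma_1)$.

(ii) Consider $\Lambda(\beta)\oplus Y_1$, and raise the exponent $\gamma_0$ to $\al_1$, which does not change the space. The counting function then lies between $N(t)$ and $(C+3)N(t)\le N(D^qt)$, for some $q$. So the increasing rearrangement $\al'$ of the exponents satisfies $D^{-q}\al_n\le\al_n'\le\al_n$, whence $\Lambda(\beta)\oplus Y_1\simeq X$. Finally, $\si(T\oplus W)=\si(T)$.
\end{proof}

The next result supplies the operators for this section and the following one.

\begin{prop}\label{p24}
For $m\in\N$ let $\cU_m$ be a countable family of functions $u=c\log|r|$, where $c>0$ and $r\ne0$ is rational with $r(\infty)=0$. Suppose that, for each $m$ and $\la$, only finitely many members of $\cU_m$ satisfy $u(\la)>1$. Suppose also that either
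\begin{itemize}
\item[\rm(a)] $\al$ is stable and $\sup_nn/\al_n=\infty$, or
\item[\rm(b)] $\al_n=n$, and $c\deg r\le1$ for all members of all $\cU_m$.
\end{itemize}
Then some $T\in\cL(X)$ has the resolvent set
\[
Z:=\Big\{\la\in\C:\ \lim_{m\to\infty}\sup_{u\in\cU_m}u(\la)=-\infty\Big\}.
\]
\end{prop}

\begin{proof}
Enumerate the pairs $(m,u)$ with $u\in\cU_m$ as $(m_p,u_p)$, $p=1,2,\dots$. We construct one operator $T_p$ for each pair and omit the index $p$ in the first two steps.

\textit{Step} 1. \textit{A finite matrix.}
Let $d:=\deg r$ and give $\C^d$ the $\ell_1$-norm. Using a companion matrix, write $r(\la)=\psi((\la-a)^{-1}b)$, where $a$ is a $d\times d$ matrix whose eigenvalues are the poles of $r$, $b\in\C^d$, and $\psi$ is a functional of norm one. The compact set
\[
L:=\{\la:|\la|\le p,\ u(\la)\le1\}
\]
contains no pole. Let $C\ge1$ bound $\|a\|+\|b\|$, $\|(\la-a)^{-1}\|$ and $\|(\la-a)^{-1}\|^2\|b\|$ on $L$. Take an integer $h$ so large that $\theta:=h/c$ satisfies $e^\theta\ge Cmhp$; a further requirement is made in Step 3. Let $F$ be the direct sum of copies of $\C^d$ indexed by $i=h,\dots,mh$, where the $i$-th copy has the exponent $i/c$. Define $A$ on $F$ by
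\[
(Ax)_i:=ax_i+\psi(x_{i-1})b,\qquad x_{h-1}:=0 .
\]
If $\la$ is not a pole, $y$ lies in the copy $i'$ and $x=R(\la,A)y$, then $x_i=0$ for $i<i'$, and
\[
x_{i'}=(\la-a)^{-1}y,\qquad x_i=r(\la)^{i-i'-1}\psi(x_{i'})(\la-a)^{-1}b\quad(i>i').
\]
For all $k\ge0$ we claim that
\begin{align}
\|A\|_{2k+1,k}&\le1,\label{23}\\
\|R(\la,A)\|_{m(k+1)+1,k}&\le1\quad\text{if }\la\in L,\label{24}\\
\|R(\la,A)\|_{2k+1,k}&\le1\quad\text{if }\la\in L\text{ and }u(\la)\le-k.\label{25}
\end{align}
The norm in \eqref{23} is at most $Ce^{-\theta}$, because $i+1\le2i$. The other two need only be tested on vectors $y$ lying in one copy $i'$. On $L$ we have $|r|\le e^{1/c}$, so $\|x\|_k\le mhCe^{m\theta}e^{km\theta}\|y\|_0$, which gives \eqref{24}. If $|r(\la)|\le e^{-k/c}$, then $e^{ki/c}\|x_i\|\le Ce^{k(i'+1)/c}\|y\|_0$ for all $i$. So $\|x\|_k\le mhCe^{2ki'/c}\|y\|_0$, which gives \eqref{25}.

In the opposite direction, if $\la\in\C$ and $u(\la)\ge-k$, then
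\begin{equation}\label{26}
\|(\la-A)x\|_{m-1}\le p^{-1}\|x\|_{k+1}\quad\text{for some }x\ne0 .
\end{equation}
At a pole take an eigenvector. Otherwise let $y$ be the vector $b$ in the copy $h$, and $x:=R(\la,A)y$. Then $\psi(x_{mh})=r(\la)^{mh-h+1}$ has modulus at least $e^{-km\theta}$. So $\|x\|_{k+1}\ge e^{m\theta}$, while $\|y\|_{m-1}\le Ce^{(m-1)\theta}\le e^{m\theta}/p$.

\textit{Step} 2. \textit{Removal of the eigenvalues.}
Choose $\tau$ so large that $2\dim F\cdot N(t/\tau)\le2^{-p}N(t)$ for all $t$. On $F\otimes Y_\tau$, with the exponents $i/c+\gamma_\nu$, put
\[
T_p:=A\otimes I+\eta\,I\otimes W,\qquad\eta>0 .
\]
Triangularizing $A$ turns $T_p$ into a finite triangular operator matrix whose diagonal entries have the form $\zeta+\eta W$. Hence $\si(T_p)=\emptyset$. For $\la\in L$,
\[
R(\la,T_p)=R(\la,A)\otimes I+\sum_{q\ge1}\eta^qR(\la,A)^{q+1}\otimes W^q .
\]
By Lemma \ref{l23}(i) the series converges for each $\|\cdot\|_{Dk,k}$ and its sum tends to $0$ with $\eta$, uniformly on $L$. So, for small $\eta$ and all $k\le p$, \eqref{23}--\eqref{25} yield
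\begin{align}
\|T_p\|_{Dk+1,k}&\le2,\label{27}\\
\|R(\la,T_p)\|_{(m+D)(k+1),k}&\le2\quad\text{if }\la\in L,\label{28}\\
\|R(\la,T_p)\|_{Dk+1,k}&\le2\quad\text{if }\la\in L\text{ and }u(\la)\le-k.\label{29}
\end{align}
We also require $\eta e^{m^2\theta}\|Wf_0\|_{m-1}\le1/p$. Passing from $x$ to $x\otimes f_0$, we see that \eqref{26} then holds for $T_p$ with $2/p$ in place of $1/p$.

\textit{Step} 3. \textit{The direct sum.}
Let $\beta$ be the family of all the exponents used, and $T:=\bigoplus_pT_p$. By \eqref{27}, $T\in\cL(\Lambda(\beta))$.

Let $\la\in Z$ and $k\in\N$. Choose $m_0$ such that $u_p(\la)\le-k$ whenever $m_p>m_0$. All but finitely many $p$ satisfy $p\ge k$ and $\la\in L_p$. For these, use \eqref{28} if $m_p\le m_0$ and \eqref{29} otherwise. The remaining resolvents are continuous since $\si(T_p)=\emptyset$. So $\sup_p\|R(\la,T_p)\|_{l,k}<\infty$ for some $l$, and $\la\in\rho(T)$.

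If $\la\notin Z$, then there are $k$ and a sequence of indices $p$ with $m_p\to\infty$ and $u_p(\la)\ge-k$. By the last assertion of Step 2, no estimate $\|x\|_{k+1}\le C'\|(\la-T)x\|_l$ can hold. So $\rho(T)=Z$.

It remains to ensure that Lemma \ref{l23}(ii) applies. By the choice of $\tau$, the exponents with $\nu\ne0$ contribute at most $N(t)$ to the counting function of $\beta$. Those with $\nu=0$ are the exponents of the spaces $F_p$. They lie in $[\theta_p,m_p\theta_p]$, and at most $c_pd_p\min\{t,m_p\theta_p\}$ of them are $\le t$. In case (a) we have $\limsup_{t\to\infty}N(t)/t=\infty$, so $h$ can be chosen with $c_pd_pm_p\theta_p\le2^{-p}N(\theta_p)$. The total contribution is then at most $N(t)$. In case (b) choose $\theta_1\ge1$ and $\theta_p\ge2m_{p-1}\theta_{p-1}$. The total is then $0$ for $t<1$ and at most $2t\le4N(t)$ for $t\ge1$.
\end{proof}

\begin{theorem}\label{t25}
Let $\al$ be stable with $\sup_nn/\al_n=\infty$. Then $\fS(\al)=\cR$.
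\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{p22}. Let $S$ satisfy \eqref{11} and put $w_m:=\sup_j|r_{mj}|^{c_{mj}}$. The set $K_m:=\{\la:|\la|\le m,\ w_m(\la)\le1\}$ is compact and contains no pole of any $r_{mj}$. Let $L_{mj}$, $j\in\N$, be non-empty compact sets increasing to $\C\s K_m$. By Runge's theorem there is a rational function $\wt r_{mj}$ such that $u_{mj}:=c_{mj}\log|\wt r_{mj}|$ satisfies
\[
\big|e^{u_{mj}}-|r_{mj}|^{c_{mj}}\big|<e^{-m}\ \text{ on }K_m,\qquad|u_{mj}|<1\ \text{ on }L_{mj}.
\]
After multiplication by a power of $(1-\la/\zeta)^{-1}$ with $|\zeta|$ large, we may assume that $\wt r_{mj}(\infty)=0$.

For fixed $m$ and $\la$ we have $u_{mj}(\la)\le1$ for all large $j$. Moreover, $\sup_je^{u_{mj}}$ is within $e^{-m}$ of $w_m$ on $K_m$ and is at least $e^{-1}$ off $K_m$. Therefore $\sup_ju_{mj}(\la)\to-\infty$ if and only if $w_m(\la)\to0$. Apply Proposition \ref{p24}(a).
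\end{proof}

\section{The spectra in the case of linear growth}

When $N_j=O(2^j)$, the resolvent has rational approximations whose degree is negligible against their accuracy. Call a sequence of operator valued functions $V_j$ \textit{negligible} on $B\su\C$ if for each $k$ there are $l$ and $C$ with $\|V_j(\la)\|_{l,k}\le Ce^{-k2^j}$ for all $\la\in B$ and all large $j$. This property is preserved under multiplication by $e^{M2^j}$, for any fixed $M$.

\begin{lemma}\label{l31}
Let $\sup_nn/\al_n<\infty$ and let $T\in\cL(X)$ have a non-polar resolvent set. There are a non-polar compact set $K$, an integer $a$ and, for all large $j$, polynomials $q_j\colon\C\to\C$ and $G_j\colon\C\to\cL(X,P_jX)$ of degree at most $N_j$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\max_K|q_j|=1$, and $\|G_j(\la)\|_{a,0}=O(N_j)$ uniformly on $K$.
\item[\rm(ii)] $G_j(\la)(\la-T)P_j=q_j(\la)P_j$ for all $\la\in\C$.
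\item[\rm(iii)] The sequences $D_j(\la):=(\la-T)G_j(\la)-q_j(\la)I$ and $q_jG_{j+1}-q_{j+1}G_j$ are negligible on every bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
There is a probability measure $\mu$ of finite energy with compact support in $\rho(T)$. For fixed $k$, the closed sets
\[
\{\la\in\operatorname{supp}\mu:\ \|x\|_k\le l\|(\la-T)x\|_l\text{ for all }x\in X\},\qquad l\in\N,
\]
increase to $\operatorname{supp}\mu$. Choose one of measure greater than $1-2^{-k-2}$ for each $k\ge0$. Their intersection $K$ has positive measure, so it is non-polar, and $\{R(\la):\la\in K\}$ is equicontinuous. Fix $a$ and $C$ with $\|R(\la)\|_{a,0}\le C$ on $K$.

Fix $j$ with $N:=N_j\ge1$. For $\Phi=(\vp_1,\dots,\vp_N)$ in the unit ball of $X_a'$, form the matrix $M_\Phi(\la):=(\vp_i((\la-T)e_n))_{i,n\le N}$. By weak$^*$ compactness, $|\det M_\Phi(\la)|$ attains a maximum $\kappa$ over all such $\Phi$ and all $\la\in K$. Since $\la-T$ is injective on $K$, $\kappa>0$. For a maximizing $\Phi$ put
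\[
q_j(\la):=\kappa^{-1}\det M_\Phi(\la),\qquad G_j(\la)y:=\kappa^{-1}\operatorname{adj}M_\Phi(\la)\,(\vp_i(y))_{i\le N}\in P_jX .
\]
Then $\max_K|q_j|=1$ and (ii) holds. Let $\vp$ belong to the unit ball of $X_a'$, and let $\Phi_i$ arise from $\Phi$ on replacing $\vp_i$ by $\vp$. Cramer's rule gives
\[
\vp\big((\la-T)G_j(\la)y\big)=\kappa^{-1}\sum_{i\le N}\vp_i(y)\det M_{\Phi_i}(\la).
\]
On $K$ this has modulus at most $N\|y\|_a$. So $\|G_j(\la)\|_{a,0}\le CN$ there, which proves (i).

By (ii), on $K$ we have
\[
G_j-q_jR=\big(G_j(\la-T)-q_j\big)(I-P_j)R .
\]
Given $k$, choose $k'\ge\max\{k,a\}$ with $\|T\|_{k',a}<\infty$. The first factor has $\|\cdot\|_{k',k}$-norm $O(N_je^{k2^j})$. By equicontinuity, $\|(I-P_j)R\|_{l,k'}=O(e^{-(2k+1)2^j})$ on $K$ for some $l$. So $G_j-q_jR$ is negligible on $K$, and hence so are both sequences in (iii). These consist of polynomials of degree $O(2^j)$. Bernstein's inequality \eqref{51}, applied after testing on vectors and functionals, shows that they are negligible on every bounded set.
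\end{proof}

\begin{prop}\label{p32}
Let $T\in\cL(X)$. Then $\si(T)\in\cF$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] $\si(T)$ has zero area.
\item[\rm(ii)] $\sup_nn/\al_n<\infty$ and $\rho(T)$ is non-polar.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{p22}, $S:=\si(T)$ satisfies \eqref{11} and so is a $G_{\delta\sigma}$ set. In each case we give increasing compact sets $K_m$ which cover $\rho(T)$, and show that $\la_0\in\rho(T)$ whenever some $U_m:=\C\s K_m$ is thin at $\la_0$. This is \eqref{12}.

(i) Put $w_m:=\sup_{m'\ge m,\,j}|r_{m'j}|^{c_{m'j}}$ and $K_m:=\{\la:|\la|\le m,\ w_m(\la)\le1\}$. Let $U_m$ be thin at $\la_0$. By Fubini's theorem, one of the circles $\Gamma\su K_m$ given by Lemma \ref{l51} meets $S$ in a set of zero length. So, for $\ve>0$, there is $m'\ge m$ such that the closed set $\Gamma\cap\{w_{m'}\le\ve\}$ has at least half the length of $\Gamma$. Applying Lemma \ref{l51} to each rational function occurring in $w_{m'}$ gives $w_{m'}(\la_0)\le\ve^{1/4}$. As the sequence $(w_m)$ decreases, $\la_0\in\rho(T)$.

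(ii) Take $K_m$ and $\wt R$ from Lemma \ref{l21}, and $q_j$, $G_j$, $D_j$ from Lemma \ref{l31}. On $K_m$ we have $\wt RD_j=G_j-q_j\wt R$, and so
\[
q_j(I-P_j)\wt R=-(I-P_j)\wt RD_j .
\]
Hence, for each $k$ there are $l\ge m$ and $C_k$ with
\begin{equation}\label{31}
|q_j(\la)|\,\|(I-P_j)\wt R(\la)\|_{l,b}\le C_ke^{-k2^j},\qquad\la\in K_m .
\end{equation}
Let $U_m$ be thin at $\la_0$, and let $\Gamma$ be a circle given by Lemma \ref{l51}. Factorizing $q_j$ shows that the mean of $\log|q_j|$ over $\Gamma$ is at least $\log\max_\Gamma|q_j|-N_j\log2$. Therefore $|q_j|\ge4^{-N_j}\max_\Gamma|q_j|$ on a closed set $A_j\su\Gamma$ having at least half the length of $\Gamma$. Since $\max_K|q_j|=1$, inequality \eqref{51} for $\Gamma$ gives a constant $M$, independent of $j$ and $k$, with $|q_j|\ge e^{-M2^j}$ on $A_j$.

Apply Lemma \ref{l51} to $m^{-1}\vp((I-P_j)\wt R(\cdot)y)$, where $\|y\|_l\le1$ and $\vp$ is in the unit ball of $X_b'$. By \eqref{31},
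\[
\|(I-P_j)\wt R(\la_0)\|_{l,b}\le m\big(C_ke^{(M-k)2^j}\big)^{1/4}.
\]
As $k$ is arbitrary, summation over the blocks $P_{j+1}-P_j$ shows that $\wt R(\la_0)$ maps $X$ continuously into $X$. By Lemma \ref{l21}(ii) it is the inverse of $\la_0-T$.
\end{proof}

\begin{prop}\label{p33}
Let $\al_n=n$, or let $\al$ be stable with $\sup_nn/\al_n=\infty$. Then $\cF\su\fS(\al)$.
\end{prop}

\begin{proof}
Let $S$ satisfy \eqref{12}, and write $S=\bigcup_{k\ge1}\bigcap_mO_{km}$ with open sets $O_{km}$ decreasing in $m$. For $k\le m$, cover $O_{km}$ by discs $B(a,\delta)$ as in (P3) of the Appendix, with the factor $e^m$. For each of these discs for which $V:=B(a,\delta)\cap U_m$ is non-empty, take the functions $u_j$ of Lemma \ref{l52} and put all the $u_j-k$ into $\cU_m$. They have the form $c\log|r|$ with $c\deg r=1$ and $r(\infty)=0$. For fixed $m$, a point lies in only finitely many of the discs. So Lemma \ref{l52}(i),(ii) shows that Proposition \ref{p24} applies. Put $v_m:=\sup_{u\in\cU_m}u$.

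Let $\la\in S$, say $\la\in\bigcap_mO_{km}$. For each $m\ge k$, $\la$ lies in one of the discs covering $O_{km}$, and the corresponding $V$ is non-thin at $\la$ by \eqref{12}. Hence $v_m(\la)\ge-k-1$.

Let $\la\notin S$ and fix $k_0$. For large $m$, $\la$ belongs neither to $U_m$ nor to any $O_{km}$ with $k\le k_0$. By Lemma \ref{l52}(ii), the members of $\cU_m$ with $k\le k_0$ are at most $1-m$ at $\la$, and the others are at most $1-k_0$. So $v_m(\la)\to-\infty$, and the set $Z$ in Proposition \ref{p24} is $\C\s S$.
\end{proof}

Propositions \ref{p32} and \ref{p33} together give the main result of this section.

\begin{theorem}\label{t34}
\begin{itemize}
\item[\rm(i)] Let $S\su\C$ have a non-polar complement; for instance, let $S$ be bounded. Then $S$ is the spectrum of an operator on $H(\C)$, equivalently on $H_0$, if and only if $S\in\cF$.
\item[\rm(ii)] Let $\al$ be stable with $\sup_nn/\al_n=\infty$. A set of zero area belongs to $\fS(\al)$ if and only if it belongs to $\cF$.
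\end{itemize}
\end{theorem}

\begin{example}\label{e35}
(i) Every $G_\delta$ set belongs to $\cF$. So does every $G_{\delta\sigma}$ subset of $\R$, such as $\Q$. Indeed, take $U_m:=\{0<\operatorname{Im}\la<\frac1m\}$ and recall that a domain is non-thin at each of its boundary points, \cite[Theorem 3.8.3]{Ra}.

(ii) If $S\in\cF$ is dense in a disc, then it is residual there, because each $U_m$ is dense in that disc. So $\Q+i\Q\notin\fS(\al)$ for every $\al$, by Proposition \ref{p32}(i). In contrast, by (i) and the isomorphism $C^\infty(\R)\simeq s^\N$, products of operators realize every $G_{\delta\sigma}$ set as a spectrum in $C^\infty(\R)$.

(iii) Let $(a_i)$ be dense in the closed unit disc $\ov\D$, and put
\[
G:=\Big\{\la\in\ov\D:\ \sum_i2^{-i}\log\frac{|\la-a_i|}2=-\infty\Big\},\qquad S_0:=\ov\D\s G .
\]
The set $G$ is a polar, dense $G_\delta$ subset of $\ov\D$. So $S_0$ is dense and meagre in $\ov\D$, and $S_0\notin\cF$ by (ii). However, $S_0\in\cR$. Indeed, the $m$-th partial sum of the series is $2^{-m}\log|p_m|$ for a polynomial $p_m$. By Runge's theorem there is a rational $r_m$ which is within $e^{-m2^m}$ of $p_m$ on $\ov\D$ and of $0$ on $\{1+\frac1m\le|\la|\le m+1\}$. Then $|r_m(\la)|^{2^{-m}}\to0$ precisely when $\la\notin S_0$.
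\end{example}

The set $S_0$ shows that the growth condition in Theorem \ref{t25} is necessary. In particular, $H(\C^2)$ has more spectra than $H(\C)$.

\begin{corollary}\label{c36}
For stable $\al$ the following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] $\sup_nn/\al_n=\infty$.
\item[\rm(ii)] $\fS(\al)=\cR$.
\item[\rm(iii)] $S_0\in\fS(\al)$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem \ref{t25}, Example \ref{e35}(iii) and Proposition \ref{p32}(ii).
\end{proof}

By \cite[Proposition 2.12]{ABR}, condition (i) also says that the matrix $\Delta$ which diagonalizes the Ces\`aro operator is not continuous on $E_\al$. We close the section with an application to eigenvalues.

\begin{corollary}\label{c37}
Let $\sup_nn/\al_n<\infty$ and let $T$ be an operator on $X$ or on $E_\al$. Then $\rho(T)$ or $\si_{pt}(T)$ is polar.
\end{corollary}

\begin{proof}
Let $T\in\cL(X)$ have a non-polar resolvent set; we treat the eigenvalues of $T$ and of its transpose, using Lemma \ref{l31}. If $\vp\in E_\al$ annihilates the range of $\la-T$, then $\vp\circ D_j(\la)=-q_j(\la)\vp$. If $Tx=\la x$, then
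\[
q_j(\la)P_jx=-G_j(\la)(\la-T)(I-P_j)x,
\]
where $\|G_j(\la)\|_{a,0}\le e^{O(2^j)}$ by \eqref{51}. So every eigenvalue of either kind satisfies $|q_j(\la)|^{2^{-j}}\to0$. If the set of such points were non-polar, Egorov's theorem would make the convergence uniform on a non-polar compact set. Then \eqref{51} would contradict $\max_K|q_j|=1$.
\end{proof}

Applied to multiplication by $z$ on $H(\Omega)$, this recovers Zahariuta's result \cite{Za} that a plane domain $\Omega$ with $H(\Omega)\simeq H(\C)$ has a polar complement.

\section{The spectra in the case of rapid growth}

\begin{lemma}\label{l41}
Let $\sup_nn/\al_n<\infty$, let $T\in\cL(X)$ have a non-polar resolvent set, and let $S\su\si(T)$ be bounded. Then there are monic polynomials $p_j$ with
\begin{equation}\label{41}
\deg p_j\le N_j,\qquad\liminf_{j\to\infty}|p_j(\la)|^{2^{-j}}=0\quad\text{for all }\la\in S .
\end{equation}
\end{lemma}

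\begin{proof}
We use Lemma \ref{l31}. Suppose that $|q_j(\la)|\ge e^{-M2^j}$ for some $M$ and all large $j$. By (iii) of that lemma, the operators $G_j(\la)/q_j(\la)$ converge pointwise to a continuous right inverse of $\la-T$. By (ii) it is also a left inverse. Hence $\liminf_j|q_j(\la)|^{2^{-j}}=0$ on $\si(T)$.

Choose $t\ge1$ with $S\cup K\su\{|\la|\le t\}$, and $\la_j\in K$ with $|q_j(\la_j)|=1$. Let $p_j$ be the monic polynomial formed from the zeros $\zeta$ of $q_j$ with $|\zeta|\le2t$. For $|\la|\le t$, the quotient $|\la-\zeta|/|\la_j-\zeta|$ is at least $|\la-\zeta|/(3t)$ for these zeros and at least $1/3$ for the others. So $|p_j(\la)|\le(3t)^{N_j}|q_j(\la)|$, and \eqref{41} follows from $N_j=O(2^j)$.
\end{proof}

In what follows, $\exp(-1/0):=0$.

\begin{theorem}\label{t42}
For arbitrary $\al$ the following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] $\sum_j\exp(-M2^j/N_j)<\infty$ for some $M>0$.
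\item[\rm(ii)] For every $T\in\cL(E_\al)$, either $\rho(T)$ is polar or $\si(T)$ has Hausdorff dimension zero.
\item[\rm(iii)] $\ov\D\notin\fS(\al)$.
\item[\rm(iv)] Some non-empty $G_\delta$ set does not belong to $\fS(\al)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Condition (i) forces $N_j/2^j\to0$, so Lemma \ref{l41} is available. Let $\rho(T)$ be non-polar, let $S\su\si(T)$ be bounded and let $0<\kappa\le1$. Put $h_j:=\exp(-M2^j/(\kappa N_j))$. By \eqref{41}, each point of $S$ lies in infinitely many of the sets $\{|p_j|<h_j^{N_j}\}$. By Cartan's lemma (P2), the $j$-th set is covered by discs for which the sum of the $\kappa$-th powers of the radii is $O(h_j^\kappa)$. Since $\sum_jh_j^\kappa<\infty$, the $\kappa$-dimensional Hausdorff measure of $S$ is zero.

(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). Suppose that (i) fails. Let $I_j:=\{n:2^{j-1}<\al_n\le2^j\}$ for $j\ge1$, $I_0:=\{n:\al_n\le1\}$, and $d_j:=\#I_j$. We first show that
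\begin{equation}\label{42}
\sum_j\exp(-M2^j/d_j)=\infty\quad\text{for every }M>0 .
\end{equation}
Suppose that this sum is finite for some $M$. Then $\delta_i:=d_i/2^i$ is bounded, say by $B$. Since $N_j/2^j=\sum_{i\le j}2^{i-j}\delta_i$, for each $j$ there is $i\le j$ with $\delta_i\ge\frac14(\frac32)^{j-i}N_j/2^j$. For this $i$,
\[
\exp(-8M2^j/N_j)\le\exp(-M/\delta_i)\exp\big(-M(\tfrac32)^{j-i}/B\big).
\]
The right side is summable over all pairs $i\le j$. This gives (i), a contradiction.

Now let $S=\bigcap_mO_m\ne\emptyset$, with $O_m$ open and decreasing. Cover each $O_m$ by discs as in (P3), with the factor $3$, and treat in turn the countably many pairs $(m,B)$ for which the disc $B=B(a,\ve)$ meets $S$. Given such a pair, put $t_j:=\exp(-m2^j/d_j)$. By \eqref{42} there is a finite set $J$ of indices $j\ge m$, not used before, with $d_j\ge1$ and
\[
\sum_{j\in J}t_j^2>9,\qquad\max\{|a|+2,\ 1/\ve\}\le e^{2^j}\quad(j\in J).
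\]
There are points $a_j\in S\cap B$, $j\in J$, such that the discs $B(a_j,\ve t_j)$ cover $S\cap B$. Indeed, go through $J$ in order of decreasing $t_j$, choosing an uncovered point whenever there is one. If uncovered points remained at the end, then the discs $B(a_j,\ve t_j/2)$ would be disjoint subsets of $B(a,3\ve/2)$, contradicting $\sum t_j^2>9$.

For $j\in J$, let $T$ act on the coordinates in $I_j$ as $A_j:=a_j+\ve Q_j$, where $Q_j$ is the nilpotent shift of order $d_j$. On the blocks which are never used, let $T$ be multiplication by a fixed point of $S$. An operator $V$ on the block $I_j$, $j\ge1$, satisfies
\[
\|V\|_{2k+2,k}\le e^{-2^j}\|V\|_{0,0},\qquad\|V\|_{l,0}\ge e^{-l2^j}\|V\|_{0,0}.
\]
In particular, $T\in\cL(X)$. For $\la\ne a_j$ we have
\[
R(\la,A_j)=\sum_{i<d_j}\ve^iQ_j^i(\la-a_j)^{-i-1}.
\]

Let $\la\notin S$. Then $\la$ is an eigenvalue of no block, and it lies in $B(a,3\ve)$ for only finitely many pairs $(m,B)$. For all other pairs, $|\la-a_j|\ge2\ve$, so $\|R(\la,A_j)\|_{0,0}\le1/\ve\le e^{2^j}$. Hence $\la\in\rho(T)$.

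Let $\la\in S$. For every $m$, $\la$ lies in a disc $B(a_j,\ve t_j)$ belonging to some pair $(m,B)$. Then either $\la=a_j$ is an eigenvalue, or $\|R(\la,A_j)\|_{0,0}\ge t_j^{-d_j}=e^{m2^j}$. In the latter case $\|R(\la,A_j)\|_{m-1,0}\ge e^{2^m}$. As $m$ is arbitrary, $\la\in\si(T)$. So $\si(T)=S$, and (iv) fails.
\end{proof}

\begin{remark}
If $n\log\log n=O(\al_n)$, then $N(t)=O(t/\log\log t)$, and the terms in (i) are $O(j^{-2})$ for large $M$. If $\al_n=o(n\log\log n)$, then for every $M$ these terms are eventually at least $1/j$. Thus a closed disc is a spectrum in $E_\al$ for $\al_n=n(\log\log n)^{1/2}$, but not for $\al_n=n\log\log n$ (both defined so for large $n$).
\end{remark}

For stable $\al$, Lemma \ref{l41} gives the exact size of the compact spectra. When $\sup_nn/\al_n=\infty$ all compact sets occur, by Proposition \ref{p33}. The other case is as follows.

\begin{prop}\label{p44}
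Let $\al$ be stable with $\sup_nn/\al_n<\infty$. A compact set $S$ belongs to $\fS(\al)$ if and only if there are monic polynomials satisfying \eqref{41}.
\end{prop}

\begin{proof}
Necessity is Lemma \ref{l41}, and $\emptyset\in\fS(\al)$ by Lemma \ref{l23}. Let $S\ne\emptyset$ satisfy \eqref{41}. Moving each zero of $p_j$ to a nearest point of $S$ multiplies $|p_j|$ on $S$ by at most $2^{N_j}$. So we may assume that all zeros lie in $S$. Let $A_j$ be the bidiagonal matrix with these zeros on the diagonal and ones below it, and give all its coordinates the exponent $2^j$. By stability, $\sum_{2^j\le t}N_j=O(N(t))$. So Lemma \ref{l23}(ii) applies to the continuous operator $T:=\bigoplus_jA_j$.

For $\la\notin S$ we have $\|R(\la,A_j)\|_{0,0}\le\sum_{i=1}^{N_j}\operatorname{dist}(\la,S)^{-i}\le e^{O(2^j)}$, so $\la\in\rho(T)$. For $\la\in S$, either $\la$ is an eigenvalue, or each $R(\la,A_j)$ has the corner entry $1/p_j(\la)$. In the latter case \eqref{41} gives $\sup_j\|R(\la,A_j)\|_{l,0}=\infty$ for every $l$. Hence $\si(T)=S$.
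\end{proof}

\section{Appendix}

The following standard facts were used above.

(P1) \textit{Bernstein's inequality}, \cite[Theorem 5.5.7]{Ra}. For a non-polar compact set $K$ and a bounded set $B$ there is $C$ such that every polynomial $p$ satisfies
\begin{equation}\label{51}
\sup_B|p|\le C^{\deg p}\max_K|p| .
\end{equation}

(P2) \textit{Cartan's lemma}; see \cite{Lu}. For $\kappa>0$ there is $C_\kappa$ such that, for every $h>0$ and every monic polynomial $p$, the set $\{|p|<h^{\deg p}\}$ is covered by finitely many discs whose radii $t_i$ satisfy $\sum_it_i^\kappa\le C_\kappa h^\kappa$.

(P3) Given an open set $O$ and a factor $\kappa\ge1$, there is a countable cover of $O$ by discs $B(a,\delta)$, $\delta\le1$, such that the discs $B(a,\kappa\delta)$ lie in $O$ and each point belongs to only finitely many of them. To see this, cover each shell of a compact exhaustion of $O$ by finitely many small discs.

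The last two lemmas express the two sides of the distinction between thin and non-thin points. Their proofs use only classical tools.

\begin{lemma}\label{l51}
Let $K$ be compact and let $\C\s K$ be thin at $\la_0$. For a set of radii of positive measure, the circle $\Gamma$ with centre $\la_0$ is contained in $K$ and has the following property. If $A\su\Gamma$ is closed and has at least half the length of $\Gamma$, and if $f\in\Rat(K)$ satisfies $|f|\le1$, then
\[
|f(\la_0)|\le\max_A|f|^{1/4}.
\]
\end{lemma}

\begin{proof}
An open set is non-thin at its own points, so $\la_0\in K$. By thinness there is a subharmonic function $h$ near $\la_0$ with $h(\la_0)=0$ such that, on every sufficiently small closed disc $\ov B$ about $\la_0$, we have $h\le\frac14$ on $\ov B$ and $h\le-1$ on $\ov B\s K$. (If $\la_0$ is interior to $K$, take $h=0$.) The radii $\le1$ of the circles about $\la_0$ which meet $\C\s K$ form a set of finite logarithmic measure, \cite[Theorem 5.4.2]{Ra}. So $\Gamma:=\partial B\su K$ for a set of small radii of positive measure.

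By approximation, it suffices to consider a rational $f$ with $|f|<1$ on $K$ and $|f|\le e^{-L}$ on $A$, where $L>0$. Let $\omega$ be the Poisson integral in $B$ of the indicator function of $A$. The function
\[
w:=\log|f|+L\big(\omega+h-\tfrac14\big)
\]
is subharmonic on $\Omega:=\{\la\in B:|f(\la)|<1\}$. At a point of $\partial\Omega\cap B$ we have $|f|=1$, so the point is not in $K$ and $h\le-1$ there. At points of $A$ we have $\log|f|\le-L$, and at the other points of $\Gamma$ the function $\omega$ tends to $0$. Thus $\limsup w\le0$ at every point of $\partial\Omega$, and $w(\la_0)\le0$. Since $\omega(\la_0)\ge\frac12$, we get $\log|f(\la_0)|\le-L/4$.
\end{proof}

\begin{lemma}\label{l52}
Let $V$ be a non-empty open subset of $B(a,\delta)$. There are non-constant polynomials $p_j$ such that the functions $u_j:=-(\deg p_j)^{-1}\log|p_j|$ have the following properties.
\begin{itemize}
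\item[\rm(i)] For each $\la$, the inequality $u_j(\la)>1$ holds for at most two $j$.
\item[\rm(ii)] $u_j(\la)\le1-\log^+(|\la-a|/\delta)$ for all $j$ and all $\la\notin V$.
\item[\rm(iii)] $\sup_ju_j(\la)\ge-1$ whenever $V$ is non-thin at $\la$.
\end{itemize}
\end{lemma}

\begin{proof}
Exhaust $V$ by finite unions $E_j$ of closed discs with $E_j\su\operatorname{int}E_{j+1}$, and put $E_0:=\emptyset$. Let $\mu_j$ be the equilibrium measure of $E_j$, which is supported by $\partial E_j$, and let
\[
g_j(\la):=\int\log|\la-\zeta|\,d\mu_j(\zeta)-\log\operatorname{cap}E_j
\]
be the Green function with pole at infinity. It is subharmonic on $\C$, vanishes on $\operatorname{int}E_j$, and satisfies $g_j\ge g_{j+1}\ge\log^+(|\cdot-a|/\delta)$.

The set $\Gamma_j:=\operatorname{int}E_{j+1}\s E_{j-1}\su V$ is an open neighbourhood of $\partial E_j$, and each point lies in at most two of these sets. Approximate $\mu_j$ in the weak$^*$ topology by averages of finitely many point masses on $\partial E_j$. Their potentials converge uniformly off $\Gamma_j$. This yields a polynomial $p_j$ with $|u_j+g_j|\le1$ off $\Gamma_j$, and (i) and (ii) follow.

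The decreasing limit $g:=\lim_jg_j\ge0$ is subharmonic and vanishes on $V$. By the definition of thinness, it vanishes at every point where $V$ is non-thin. This gives (iii).
\end{proof}

\end{document}
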